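# The exact width for one-dimensional reduction of ground states on a fractured strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Coz and Shakarov proved that energy ground states of the nonlinear Schrödinger equation on a strip with an attractive δ line are one-dimensional on sufficiently thin strips and two-dimensional on sufficiently wide ones. We locate the transition. Let $L_c$ be the width at which the line soliton becomes linearly unstable. For $1<p\le2$, every mass and every attractive coupling, energy ground states are one-dimensional if and only if $L\le L_c$. For all $1<p<3$ there is a single transition, and it lies in $[L_c/2,L_c]$. For $p$ near $3$ it can lie strictly below $L_c$. For action ground states the threshold is exactly $L_c$ for every $p>1$.

## 1. Introduction

### 1.1 Setting

Let $\Sigma_L=\mathbb R\times(0,L)$, $\gamma\le0$ and $p>1$. Throughout,
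$$\alpha=\frac{p-1}2,\qquad q=p+1=2+2\alpha,\qquad \beta=2\alpha(1+\alpha).$$
For $u\in H^1(\Sigma_L;\mathbb C)$ put
$$E(u)=\frac12\int|\nabla u|^2+\frac\gamma2\int_0^L|u(0,y)|^2dy-\frac1q\int|u|^q,\qquad S_\omega(u)=E(u)+\frac\omega2\int|u|^2 .$$

- For $1<p<3$ and $m>0$, an *energy ground state* is a minimizer of $E$ under the constraint $\int|u|^2=mL$.
- For $\omega>\gamma^2/4$, an *action ground state* is a minimizer of $S_\omega$ on the Nehari manifold $\{u\neq0: S_\omega'(u)u=0\}$.

For their existence see [LS1], and also [TTV, SVV] when $\gamma=0$.

The corresponding problems on the line are solved; see [FOO, ANV] and [LS1, §2.2]. Set
$$\varphi_\omega(x)=\big((1+\alpha)\omega\big)^{\frac1{2\alpha}}\operatorname{sech}^{\frac1\alpha}\!\big(\alpha\sqrt\omega\,|x|+\operatorname{artanh}\tau\big),\qquad \tau=\frac{|\gamma|}{2\sqrt\omega}\in[0,1).$$
We call the functions $e^{i\vartheta}\varphi_\omega$, together with their translates if $\gamma=0$, the *line solitons* of frequency $\omega$. They are exactly the action ground states on $\mathbb R$. For $1<p<5$ the map $\omega\mapsto\int\varphi_\omega^2$ is an increasing bijection from $(\gamma^2/4,\infty)$ to $(0,\infty)$, whose inverse we write $\omega(m)$. The energy ground states of mass $m$ on $\mathbb R$ are exactly the line solitons of frequency $\omega(m)$.

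Let $-\mu<0$ be the lowest eigenvalue of the operator
$$-\partial_x^2+\gamma\delta_0+\omega-p\varphi_\omega^{p-1}$$
on $L^2(\mathbb R)$, and define
$$L_c=\pi/\sqrt\mu .$$

### 1.2 Previously known results

- For $\gamma<0$, Le Coz and Shakarov [LS1, Theorems 1.4 and 1.5] proved that energy ground states are independent of $y$ below one threshold and depend on $y$ above another. The first threshold comes from a compactness argument, with no lower bound, and the two are not shown to coincide.
- Kikuchi, Shakarov and Tomioka [KST] identified $L_c$ as the *local* threshold for $\gamma<0$. For $1<p<5$ the line soliton is orbitally stable if $L<L_c$ and unstable if $L>L_c$. For $p\ge2$ a branch bifurcates at $L_c$. For $\gamma=0$ see Yamazaki [Y]. These results do not decide global minimality.
- Without a defect, a single critical mass for energy ground states exists by Terracini, Tzvetkov and Visciglia [TTV], for compact manifolds as cross-sections. Soave, Verzini and Villata [SVV] proved this for compact graphs, including segments. They compute the threshold for local minimality, but not the global one. A single transition for action ground states on graph-based open books is established in [LS2].
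- For *action* ground states with $\gamma=0$, the threshold is $L_c$. This follows by reflection from the rigidity theorem of Dolbeault, Esteban and Loss [DEL] on $\mathbb R\times\mathbb S^1$.

To my knowledge, the global threshold was not known for either problem when $\gamma<0$. For the energy problem it was not known even when $\gamma=0$.

### 1.3 New results

**Theorem 1 (energy ground states).** *Let $\gamma\le0$, $1<p<3$, $m>0$ and $\omega=\omega(m)$. There is $L^*>0$ such that for $L<L^*$ the energy ground states are exactly the line solitons, and for $L>L^*$ no energy ground state is independent of $y$. Moreover:*

*(a) If $1<p\le2$, then $L^*=L_c$. At $L=L_c$ the line solitons are still exactly the energy ground states.*

*(b) For every $1<p<3$, we have $\frac12L_c\le L^*\le L_c$.*

*(c) If $m>12|\gamma|$, there is $p_0=p_0(m,\gamma)<3$ such that $L^*<L_c$ for $p_0<p<3$.*

**Theorem 2 (action ground states).** *Let $\gamma\le0$, $p>1$ and $\omega>\gamma^2/4$. If $L\le L_c$, the action ground states are exactly the line solitons. If $L>L_c$, no action ground state is independent of $y$.*

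The case $\gamma=0$ of Theorem 2 is the known one just mentioned. Our proof does not use it.

The results are quantitative. We show in §3 that
$$(p-1)\Big(\omega-\frac{\gamma^2}4\Big)\le\mu\le\frac{(p-1)(p+3)}4\Big(\omega-\frac{\gamma^2}4\Big),\tag{1.1}$$
with equality on the right when $\gamma=0$. For $p=3$ we have $\mu=\omega(\nu^2-1)$, where $\nu$ is the unique root larger than $1$ of
$$\nu^3+2\tau\nu^2+(3\tau^2-4)\nu+3\tau^3-5\tau=0.\tag{1.2}$$

Theorem 1 also determines the critical mass of [TTV] on the two-dimensional cylinder.

**Corollary 3.** *Let $\gamma=0$, $1<p\le2$ and $\omega_p=\frac4{(p-1)(p+3)}$. The minimizers of the energy with mass $\mathcal M$ on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ are independent of the periodic variable if and only if $\mathcal M\le2\pi\int_{\mathbb R}\varphi_{\omega_p}^2$. For $p=2$ this critical mass is $12\pi(4/5)^{3/2}$.*

We do not determine the exact value of $L^*$ for $2<p<3$. Theorem 1(c) shows that it is not always $L_c$.

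### 1.4 Method

We complete a square using the Riccati equation of the linearized ground state, as in Jacobi's theory of the second variation. The coefficients of the square are evaluated at $\xi(x)$, where $\xi$ is the monotone map carrying the $x$-marginal of $|u|^2$, or of $|u|^q$, to that of the soliton. The use of transport to prove sharp inequalities is in the spirit of [CNV].

This reduces global minimality to inequalities on a single cross-section. We prove those in §2. In §3 we show that their coefficients lie in the required range for every $\gamma\le0$. The theorems are proved in §4 and §5.

## 2. Inequalities on the cross-section

Write $\langle f\rangle=\frac1\pi\int_0^\pi f\,d\theta$. Let $e_0=1$ and $e_n=\sqrt2\cos n\theta$. For a nonnegative $f\in H^1(0,\pi)$ put $f_n=\langle fe_n\rangle$, $Df=\sum nf_ne_n$, and
$$M=\langle f^2\rangle,\qquad X=\sum nf_n^2,\qquad Y=\sum n^2f_n^2=\langle f'^2\rangle,\qquad P=\langle f^q\rangle.$$
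In particular $0\le X\le Y$.

We use one published inequality. It is Beckner's trace inequality on the disc [B], applied to the even extension of $f$:
$$\langle f^r\rangle^{2/r}\le M+(r-2)X\qquad(2\le r<\infty).\tag{2.1}$$
It also follows from the sharp fractional Sobolev inequality on the circle [L, B], which reads $\langle f^r\rangle^{2/r}\le\sum g_nf_n^2$ with $g_0=1$ and $g_{n+1}/g_n=1+\frac{r-2}{rn+1}$. Indeed, induction gives $g_n\le1+(r-2)n$.

Call a pair $(a,b)$ *admissible* if
$$\alpha\le b\le2\alpha,\qquad a=\beta-\alpha b .$$
Then $2\alpha\le a\le\alpha(2+\alpha)$.

**Proposition 4.** *Let $0\le f\in H^1(0,\pi)$, $f\ne0$, and let $(a,b)$ be admissible. Then*
$$P\le(M+aY)(M+bX)^\alpha\qquad\text{for all }\alpha>0,\tag{2.2}$$
$$P\le M^\alpha\Big(M+\frac{aY}{1-\alpha}\Big)^{1-\alpha}(M+bX)^\alpha\qquad\text{for }0<\alpha\le\tfrac12,\tag{2.3}$$
$$P\le M^{1+\alpha}(1+16Y/M)^{\alpha/2}\qquad\text{for }0<\alpha\le1.\tag{2.4}$$

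All three inequalities are homogeneous in $f$. Replacing $f$ by $f+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $f>0$ on $[0,\pi]$.

### 2.1 Two densities

The next lemma is a reparametrized form of an inequality of Exner, Harrell and Loss [EHL]. We include a short proof.

**Lemma 5.** *If $A,B\in H^1(0,\pi)$ are positive on $[0,\pi]$ and $\langle A\rangle=\langle B\rangle=1$, then*
$$\Big\langle\frac{(A-B)^2}B\Big\rangle=\Big\langle\frac{A^2}B\Big\rangle-1\le\Big\langle\frac{(A'B-AB')^2}{A^2B^3}\Big\rangle.$$

*Proof.* Put $h=A/B$ and take $\int_0^\theta B$ as a new variable on $[0,\pi]$. The claim becomes
$$\langle h^2\rangle-1\le\langle(h'/h)^2\rangle\quad\text{when }\langle h\rangle=1 .$$
Let $h_-$ and $h_+$ be the minimum and maximum of $h$, and set $W(s)=(s-h_-)(h_+-s)$. Since $h$ takes every value in $[h_-,h_+]$,
$$\big\langle(h'/h)^2+W(h)\big\rangle\ge2\Big\langle\frac{|h'|\sqrt{W(h)}}h\Big\rangle\ge\frac2\pi\int_{h_-}^{h_+}\frac{\sqrt{W(s)}}s\,ds=h_++h_--2\sqrt{h_+h_-}.$$
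Also $\langle W(h)\rangle=h_++h_--h_+h_--\langle h^2\rangle$. Therefore
$$\langle(h'/h)^2\rangle\ge\langle h^2\rangle-1+\big(\sqrt{h_+h_-}-1\big)^2.\qquad\square$$

**Proof of (2.4).** Normalize $M=1$, so that $N=\langle f^{-2}\rangle\ge1$. Lemma 5 with $A=f^2$ and $B=f^{-2}/N$ gives $N\langle f^6\rangle-1\le16NY$. Hence $\langle f^6\rangle\le1+16Y$. Jensen's inequality for the probability measure $f^2d\theta/\pi$ gives $P\le\langle f^6\rangle^{\alpha/2}$. $\square$

### 2.2 A three-norm inequality

**Lemma 6.** *For every $\alpha>0$ and $r=2+\alpha$,*
$$P\le\big(M+\alpha(2+\alpha)Y\big)\,\langle f^r\rangle^{2\alpha/r}.$$

*Proof.* Normalize $\langle f^r\rangle=1$. Put $\rho=f^r$, $\lambda=\alpha/r\in(0,1)$, and $B_\varepsilon=1+\varepsilon(\rho-1)$ for $\varepsilon\in[0,1]$. Apply Lemma 5 to $A=B_\delta$ and $B=B_\varepsilon$ with $\delta\ne\varepsilon$, and cancel $(\delta-\varepsilon)^2$. This gives
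$$\Big\langle\frac{(\rho-1)^2}{B_\varepsilon}\Big\rangle\le\Big\langle\frac{\rho'^2}{B_\delta^2B_\varepsilon^3}\Big\rangle.\tag{2.5}$$

We average (2.5) over $\delta$ and $\varepsilon$. For $0<s<n$, let $\Pi_{s,n}$ be the probability measure on $(0,1)$ with density proportional to $\varepsilon^{s-1}(1-\varepsilon)^{n-s-1}$. Euler's beta integral gives
$$\int B_\varepsilon^{-n}\,d\Pi_{s,n}(\varepsilon)=\rho^{-s}.$$
Since $\partial_\rho^2\big[(\rho-1)^2/B_\varepsilon\big]=2B_\varepsilon^{-3}$, two integrations from $\rho=1$ give, for $s\in(0,2)\setminus\{1\}$,
$$\int\frac{(\rho-1)^2}{B_\varepsilon}\,d\Pi_{s,3}(\varepsilon)=\frac{2\big(\rho^{2-s}-1-(2-s)(\rho-1)\big)}{(2-s)(1-s)}.$$

Let $J=\langle\rho^{-1-\lambda}\rho'^2\rangle$. Integrating (2.5) against $d\Pi_{2\lambda,2}(\delta)\,d\Pi_{1-\lambda,3}(\varepsilon)$ yields
$$\langle\rho^{1+\lambda}\rangle-1\le\tfrac12\lambda(1+\lambda)J .$$
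Taking instead $\delta=0$ and integrating against $d\Pi_{1+\lambda,3}(\varepsilon)$ yields
$$1-\langle\rho^{1-\lambda}\rangle\le\tfrac12\lambda(1-\lambda)J .$$
Now $\rho^{1+\lambda}=f^q$, $\rho^{1-\lambda}=f^2$ and $J=r^2Y$. Adding the two bounds gives $P-M\le\lambda r^2Y=\alpha(2+\alpha)Y$. $\square$

**Proof of (2.2).** With $a=\beta-\alpha b$, the logarithm of the right side is concave in $b$. It therefore suffices to treat the two endpoints.

For $b=\alpha$ we have $a=\alpha(2+\alpha)$, and (2.2) follows from Lemma 6 and (2.1) with $r=2+\alpha$.

For $b=2\alpha$ we have $a=2\alpha$, and (2.1) with $r=q$ gives
$$P\le(M+2\alpha X)^{1+\alpha}\le(M+2\alpha Y)(M+2\alpha X)^\alpha.\qquad\square$$

### 2.3 Proof of (2.3)

Normalize $M=1$. Set
$$d=1-\langle f\rangle\in[0,1),\qquad v=f-\langle f\rangle,\qquad\sigma=\langle v^2\rangle=d(2-d),$$
$$H=Y-\sigma=\sum_{l\ge2}(l^2-1)f_l^2 .$$
Note that $\sigma\le\min(1,X)$.

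*Step 1: the third moment.* The cosine series of $f$ converges absolutely, and
$$\langle v^3\rangle=\frac3{\sqrt2}\sum_{l\ge2}f_l\sum_{n=1}^{l-1}f_nf_{l-n}.$$
Two applications of Cauchy–Schwarz give
$$\langle v^3\rangle^2\le\frac92H\sum_{l\ge2}\frac{l-1}{l^2-1}\sum_{n=1}^{l-1}f_n^2f_{l-n}^2\le\frac32\sigma^2H.\tag{2.6}$$

*Step 2: an upper bound for $P$.* Since $2<q\le3$, the fourth derivative of $s^q$ is nonpositive on $(0,\infty)$. Using $q(q-2)=2\beta$, Taylor's formula gives
$$f^q\le1+q(f-1)+\frac{q(q-1)}2(f-1)^2+\frac{\beta p}3(f-1)^3 .$$
The means of $f-1$, $(f-1)^2$ and $(f-1)^3$ are $-d$, $2d$ and $\langle v^3\rangle-3d\sigma-d^3$. Hence
$$P\le1+\beta\sigma-\beta d^2\Big(2p-1-\frac{2pd}3\Big)+\frac{\beta p}3\langle v^3\rangle.$$
We have
$$2p-1-\tfrac{2pd}3\ge(2p-1)\big(1-\tfrac{2d}3\big)\ge(2p-1)\big(1-\tfrac d2\big)^2,$$
and $d(1-\frac d2)=\frac\sigma2$. Together with (2.6), this gives $P\le P_1+C\sigma\sqrt H$, where
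$$P_1=1+\beta\sigma-\eta\sigma^2,\qquad\eta=\frac{\beta(1+4\alpha)}4,\qquad C=\frac{\beta p}{\sqrt6}.$$

*Step 3: factorization.* Let $Z=1+(2\beta-b)\sigma\ge1$. By Cauchy–Schwarz,
$$P^2\le(Z+2aH)\Big(\frac{P_1^2}Z+\frac{C^2\sigma^2}{2a}\Big).$$
We claim that the last factor is at most $1+b\sigma$. Since $Z(1+b\sigma)=(1+\beta\sigma)^2-(\beta-b)^2\sigma^2$, it suffices to prove
$$(\beta-b)^2+\frac{C^2}{2a}Z\le\eta(2+2\beta\sigma-\eta\sigma^2).\tag{2.7}$$

On $[0,\frac12]$ we have $(1+\alpha)(1+2\alpha)^2\le2(1+4\alpha)$, because the left side is convex and the inequality holds at both endpoints. Using $p=1+2\alpha$, $a\ge2\alpha$ and $0\le\beta-b\le\alpha p$, we obtain
$$\frac{C^2}{2a}\le\frac{\beta(1+\alpha)p^2}{12}\le\frac23\eta,\qquad(\beta-b)^2\le\frac{2\alpha^2(1+4\alpha)}{1+\alpha}\le\frac23\alpha(1+4\alpha)\le\frac43\eta .$$
Also $b\ge\alpha\ge\beta/3$ and $\eta\le3\beta/4$. So the left side of (2.7) is at most $\eta(2+\frac{10}9\beta\sigma)$, while the right side is at least $\eta(2+\frac54\beta\sigma)$. This proves (2.7), and hence
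$$P^2\le(1+b\sigma)(Z+2aH).$$

*Step 4: conclusion.* Put $U=1+\frac{aY}{1-\alpha}$ and $V=1+b\sigma$. Since $2-2\alpha\ge1$, Bernoulli's inequality gives
$$\big(U^{1-\alpha}V^\alpha\big)^2=V^2(U/V)^{2-2\alpha}\ge V\big((2-2\alpha)U-(1-2\alpha)V\big)=V(Z+2aH)\ge P^2 .$$
The last equality uses $a+\alpha b=\beta$. As $V\le1+bX$, (2.3) follows. $\square$

## 3. The linearized ground state

The scaling $u(x,y)=\omega^{1/(p-1)}\tilde u(\sqrt\omega x,\sqrt\omega y)$ replaces $(\omega,\gamma,L,\mu)$ by $(1,\gamma/\sqrt\omega,\sqrt\omega L,\mu/\omega)$. From here through §5.1 we take $\omega=1$. We write $\varphi=\varphi_1$, so that $\gamma=-2\tau$.

For $x\ge0$ define
$$t(x)=\tanh(\alpha x+\operatorname{artanh}\tau),\qquad w=1-t^2 .$$
Then
$$\varphi'=-t\varphi,\qquad t'=\alpha w,\qquad w'=-2\alpha tw,\qquad\varphi^{2\alpha}=(1+\alpha)w.\tag{3.1}$$

Let $\psi$ be a positive eigenfunction for the eigenvalue $-\mu$. It is even, and on $(0,\infty)$
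$$\psi''=\big(1+\mu-p(1+\alpha)w\big)\psi,\qquad\psi'(0+)=-\tau\psi(0).$$
Both $\psi$ and $\psi'$ tend to $0$ at infinity. The function $k=-\psi'/\psi-t$ satisfies
$$k'=k^2+2tk+\beta w-\mu,\qquad k(0)=0.\tag{3.2}$$

**Lemma 7.** *On $(0,\infty)$ we have $0<k\le\alpha t$ and $\alpha^2w\le k'\le2\alpha^2w$. Consequently the pair*
$$a(x)=\frac{\mu-2tk-k^2}w,\qquad b(x)=\frac{k'}{\alpha w}\tag{3.3}$$
*is admissible for every $x\ge0$.*

*Proof.* The Wronskian $\varphi'\psi-\varphi\psi'=\varphi\psi k$ vanishes at $0$ and at infinity. Its derivative is $(\beta w-\mu)\varphi\psi$, and $w$ is strictly decreasing. So it first increases and then decreases, and $k>0$.

The function $\chi=\varphi^{1+\alpha}$ satisfies $\chi''=\big((1+\alpha)^2-p(1+\alpha)w\big)\chi$. The Wronskian
$$\chi\psi'-\chi'\psi=\chi\psi(\alpha t-k)$$
has derivative $(\mu-\alpha(2+\alpha))\chi\psi$, so it is monotone. It is nonnegative at $0$, because $\tau\ge0$, and it vanishes at infinity. Hence $k\le\alpha t$. In particular $k$ is bounded, and by (3.2) so is $k'$.

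Differentiate (3.2) and use $(\psi^2)'=-2(t+k)\psi^2$. For any constant $c$ we find
$$\big(\psi^2(k'-cw)\big)'=2w\psi^2\big[(\alpha+c)k+(1+\alpha)(c-2\alpha^2)t\big].$$
The function $\psi^2(k'-cw)$ tends to $0$ at infinity. For $c=2\alpha^2$ the bracket is nonnegative, so $k'\le2\alpha^2w$. For $c=\alpha^2$ the bracket equals $\alpha(1+\alpha)(k-\alpha t)\le0$, so $k'\ge\alpha^2w$.

Finally, (3.2) says that $a+\alpha b=\beta$. $\square$

At $x=0$, (3.3) gives $\mu=a(0)(1-\tau^2)$, which proves (1.1). If $\gamma=0$, then $\chi$ is a positive eigenfunction, so $\mu=\alpha(2+\alpha)$.

For $p=3$ and $\nu=\sqrt{1+\mu}$, the decaying solution is $\psi=e^{-\nu x}(3t^2+3\nu t+\nu^2-1)$. The boundary condition at $0$ is then (1.2). That polynomial is convex for $\nu>0$ and negative at $\nu=1$, so it has exactly one root above $1$.

## 4. Proof of Theorem 1(a) and Theorem 2

### 4.1 Reformulation

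Set $\theta=\pi y/L$ and $\kappa=\pi^2/L^2$. Then $L\le L_c$ means $\kappa\ge\mu$, and $\frac2LS_1$ becomes
$$F_\kappa(u)=\int_{\mathbb R}\Big\langle|u_x|^2+\kappa|u_\theta|^2+|u|^2-\frac{|u|^q}{1+\alpha}\Big\rangle dx-2\tau\big\langle|u(0,\cdot)|^2\big\rangle .$$
For $j\in\{2,q\}$ let
$$\mathcal C_j=\Big\{u\in H^1(\Sigma_\pi):\int_{\mathbb R}\langle|u|^j\rangle\,dx=\int_{\mathbb R}\varphi^j\Big\}.$$

Energy ground states are the minimizers of $F_\kappa$ on $\mathcal C_2$.

The quadratic part of $F_\kappa$ is positive definite because $\tau<1$. Minimizing on the Nehari manifold is equivalent to minimizing this quadratic part divided by $\|u\|_q^2$. So action ground states are the minimizers of $F_\kappa$ on $\mathcal C_q$, each multiplied by the positive constant that puts it on the Nehari manifold. For line solitons that constant is $1$.

In both problems, a minimizer independent of $\theta$ is a line soliton, by the facts recalled in §1.1. We will also use
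$$\tfrac12F_\kappa(\varphi)=\frac\alpha{1+\alpha}\int_0^\infty\varphi^q=\alpha\int_0^\infty w\varphi^2.\tag{4.1}$$

### 4.2 The case $\kappa<\mu$

Take $v=\psi(x)\cos\theta$. Since $\langle\cos\theta\rangle=0$, there are constants $c_\varepsilon=1+o(\varepsilon)$ with $c_\varepsilon(\varphi+\varepsilon v)\in\mathcal C_j$. The functional $F_\kappa$ is $C^2$ and $F_\kappa'(\varphi)=0$. Hence
$$F_\kappa\big(c_\varepsilon(\varphi+\varepsilon v)\big)=F_\kappa(\varphi)+\varepsilon^2(\kappa-\mu)\int_{\mathbb R}\langle v^2\rangle\,dx+o(\varepsilon^2).$$
So for $\kappa<\mu$ the soliton is not a minimizer, and no minimizer is independent of $\theta$. This holds for both values of $j$.

### 4.3 Symmetrization and transport

Let $u^*(\cdot,\theta)$ be the symmetric decreasing rearrangement of $|u(\cdot,\theta)|$. The map $u\mapsto u^*$ preserves all $L^j$ norms and has three further properties.

- It does not increase $\|u_x\|_2$, by the Pólya–Szegő inequality.
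- It does not increase $\|u_\theta\|_2$. This follows by applying the $L^2$ contraction property of rearrangement to difference quotients in $\theta$.
- It satisfies $u^*(0,\theta)\ge|u(0,\theta)|$ for a.e. $\theta$.

It therefore suffices to prove lower bounds for functions that are nonnegative and even in $x$. Moreover,
$$\text{if $u$ is a minimizer, so is $u^*$, and }\|u_\theta\|_2=\|u_\theta^*\|_2.\tag{4.2}$$

Let $u\in\mathcal C_j$ be nonnegative and even in $x$. Let $M(x),X(x),Y(x),P(x)$ be the quantities of §2 for $f=u(x,\cdot)$, and let $u_n(x)$ be its cosine coefficients. Since $\sum_n\int(u_n'^2+(1+n^2)u_n^2)\,dx<\infty$, both $M$ and $X$ belong to $W^{1,1}(0,\infty)$, with
$$M'=2\langle u\,u_x\rangle,\qquad X'=2\langle u_x\,Du\rangle .$$
With $K(u)=\int_0^\infty\langle u_x^2\rangle\,dx-\tau M(0)$ we have
$$\tfrac12F_\kappa(u)=K(u)+\int_0^\infty\Big(M+\kappa Y-\frac P{1+\alpha}\Big)dx.\tag{4.3}$$

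Let $x_1=\sup\{x:M(x)>0\}\in(0,\infty]$. Both $M$ and $X$ tend to $0$ as $x\uparrow x_1$. Define $\xi:[0,x_1)\to[0,\infty)$ by
$$\int_0^{\xi(x)}\varphi^j=\int_0^x\langle u^j\rangle .$$
This map is nondecreasing, locally absolutely continuous and onto, and $\xi(0)=0$. It satisfies
$$\varphi(\xi)^2\xi'=M\quad\text{if }j=2,\qquad\qquad\varphi(\xi)^q\xi'=P\quad\text{if }j=q.\tag{4.4}$$
For continuous $g\ge0$ we have $\int_0^{x_1}g(\xi)\xi'\,dx=\int_0^\infty g$.

**Convention.** For a function $g$ on $[0,\infty)$ we write $\hat g=g\circ\xi$.

### 4.4 The main estimate

**Proposition 8.** *Let $\kappa\ge\mu$. Assume either $j=q$, or $j=2$ and $p\le2$. Every nonnegative $u\in\mathcal C_j$ that is even in $x$ satisfies*
$$F_\kappa(u)-F_\kappa(\varphi)\ge4\int_0^{x_1}\hat t\,\hat k\,(Y-X)\,dx\ge0.$$

*Proof.* For a.e. $x<x_1$,
$$0\le\big\langle(u_x+\hat tu+\hat kDu)^2\big\rangle=\langle u_x^2\rangle+\hat t^2M+2\hat t\hat kX+\hat k^2Y+\hat tM'+\hat kX' .$$
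Integrate over $(0,R)$, integrate the last two terms by parts, and let $R\uparrow x_1$. The boundary terms at $R$ vanish in the limit because $t$ and $k$ are bounded. Using $t(0)=\tau$, $k(0)=0$, $t'=\alpha w$ and $k'=\alpha bw$, we get
$$K(u)\ge\int_0^{x_1}\Big[\alpha\hat w\,\xi'(M+\hat bX)-\hat t^2M-2\hat t\hat kX-\hat k^2Y\Big]dx .$$
Add $\int(M+\mu Y)$ to both sides and use (3.3):
$$K(u)+\int_0^\infty(M+\mu Y)\,dx\ge\int_0^{x_1}\big[\hat wG+2\hat t\hat k(Y-X)\big]dx,\tag{4.5}$$
where
$$G=M+\hat aY+\alpha\xi'(M+\hat bX).$$

We claim that almost everywhere
$$\hat wG\ge\frac P{1+\alpha}+\alpha\hat w\hat\varphi^2\xi'.\tag{4.6}$$
Both sides vanish where $M=0$. Elsewhere Proposition 4 applies, since $(\hat a,\hat b)$ is admissible by Lemma 7.

*Case $j=q$.* The weighted arithmetic–geometric mean inequality, (2.2) and (4.4) give
$$G\ge(1+\alpha)\Big[(M+\hat aY)(M+\hat bX)^\alpha(\xi')^\alpha\Big]^{\frac1{1+\alpha}}\ge(1+\alpha)\big[P(\xi')^\alpha\big]^{\frac1{1+\alpha}}=(1+\alpha)\hat\varphi^2\xi'.$$
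By (3.1) and (4.4), $\hat w\hat\varphi^2\xi'=P/(1+\alpha)$. This proves (4.6).

*Case $j=2$, $\alpha\le\frac12$.* The same mean inequality, (2.3) and (4.4) give
$$G-\alpha M=(1-\alpha)\Big(M+\frac{\hat aY}{1-\alpha}\Big)+\alpha\xi'(M+\hat bX)\ge\frac{(\xi')^\alpha P}{M^\alpha}=\frac P{\hat\varphi^{2\alpha}}=\frac P{(1+\alpha)\hat w}.$$
Since $M=\hat\varphi^2\xi'$, this is again (4.6).

Combining (4.3), (4.5), (4.6) and $\kappa\ge\mu$, we obtain
$$\tfrac12F_\kappa(u)\ge\alpha\int_0^\infty w\varphi^2+2\int_0^{x_1}\hat t\hat k(Y-X)\,dx .$$
By (4.1) this is the assertion. $\square$

### 4.5 Uniqueness, including at $\kappa=\mu$

Under the hypotheses of Proposition 8, $\varphi$ is a minimizer on $\mathcal C_j$.

Let $u$ be a nonnegative minimizer that is even in $x$. If $x>0$ and $M(x)>0$, then $\xi(x)>0$, so $\hat t\hat k>0$. Proposition 8 therefore forces $Y=X$ almost everywhere. This means that $u_n\equiv0$ for all $n\ge2$.

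On $\{x>0\}$, $u$ is a weak Neumann solution of the Euler–Lagrange equation
$$-u_{xx}-\kappa u_{\theta\theta}+\lambda_1u=\lambda_2u^p,\qquad\lambda_2>0 .$$
Here $\lambda_2=1$ if $j=2$. If $j=q$, then $\lambda_1=1$, and $\lambda_2>0$ because the quadratic part of $F_\kappa$ is positive definite.

Test this equation with $g(x)e_n(\theta)$, where $g\in C_c^\infty(0,\infty)$ and $n\ge2$. It follows that $\langle u^pe_n\rangle=0$ for a.e. $x$ and all $n\ge2$. Thus $(u_0+\sqrt2u_1\cos\theta)^p$ is an affine function of $\cos\theta$. Strict convexity of $s\mapsto s^p$ forces $u_1=0$, so $u_\theta=0$.

By (4.2), every minimizer, including a complex-valued one, is then independent of $\theta$, and hence is a line soliton. Together with §4.2, this proves Theorem 2 and Theorem 1(a). $\square$

## 5. The remaining statements

### 5.1 The single threshold and Theorem 1(b)

Let $0<\alpha<1$ and $\kappa\ge4\mu$. We first show that $\varphi$ minimizes $F_\kappa$ on $\mathcal C_2$.

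Take $u$ and $\xi$ as in §4.3 with $j=2$, and write $z=\xi'=M/\hat\varphi^2$. Expand
$$0\le\int_0^R\big\langle(u_x+\hat tzu)^2\big\rangle\,dx .$$
The cross term is $(\hat t/\hat\varphi^2)(M^2/2)'$, and $(t/\varphi^2)'=(\alpha w+2t^2)/\varphi^2$. Integration by parts gives
$$0\le\int_0^R\Big(\langle u_x^2\rangle-\frac\alpha2\hat wz^2M\Big)dx+\frac{\hat tM^2}{2\hat\varphi^2}(R)-\frac{\tau M(0)^2}{2\varphi(0)^2}.$$

To bound the term at $R$, note that
$$M(R)^2\le4\int_R^\infty M\cdot\int_R^\infty\langle u_x^2\rangle,\qquad 2\hat t(R)\int_R^\infty M\le\int_{\xi(R)}^\infty2t\varphi^2=\hat\varphi(R)^2 .$$
So that term is at most $\int_R^\infty\langle u_x^2\rangle$, which tends to $0$ as $R\uparrow x_1$. Since $\frac{M(0)^2}{2\varphi(0)^2}-M(0)\ge-\frac12\varphi(0)^2$, we obtain
$$K(u)\ge\frac\alpha2\int_0^{x_1}\hat wz^2M\,dx-\frac\tau2\varphi(0)^2.\tag{5.1}$$

Next, $M^\alpha=(1+\alpha)\hat wz^\alpha$. Where $M>0$, (2.4) and the arithmetic–geometric mean inequality with weights $\frac\alpha2,\frac\alpha2,1-\alpha$ give
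$$\frac P{1+\alpha}\le\hat wMz^\alpha\Big(1+\frac{16Y}M\Big)^{\alpha/2}\le\frac\alpha2\hat wz^2M+\Big(1-\frac\alpha2\Big)\hat wM+8\alpha\hat wY.\tag{5.2}$$
By (1.1), $8\alpha\hat w\le8\alpha(1-\tau^2)\le4\mu\le\kappa$. Inserting (5.1) and (5.2) into (4.3) yields
$$\tfrac12F_\kappa(u)\ge\int_0^\infty\Big(1-\Big(1-\frac\alpha2\Big)w\Big)\varphi^2-\frac\tau2\varphi(0)^2 .$$
The right side does not depend on $u$. For $u=\varphi$ we have $\xi(x)=x$, $z=1$ and $Y=0$, and every step is an equality. Hence $\varphi$ is a minimizer.

We finish with the monotonicity argument of [TTV]. The functional $F_\kappa$ is continuous and nondecreasing in $\kappa$, while $F_\kappa(\varphi)$ is constant. By the above and §4.2, the set of $\kappa$ for which $\varphi$ is a minimizer is an interval $[\kappa_*,\infty)$ with $\mu\le\kappa_*\le4\mu$.

If $\kappa>\kappa_*$ and $u$ is a minimizer, then
$$F_\kappa(\varphi)=F_\kappa(u)\ge F_{\kappa_*}(\varphi)+(\kappa-\kappa_*)\int_{\mathbb R}\langle|u_\theta|^2\rangle\,dx,$$
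so $u_\theta=0$. If $\kappa<\kappa_*$, line solitons are not minimizers, so no minimizer is independent of $\theta$. Thus $L^*=\pi/\sqrt{\kappa_*}$ has the stated properties and lies in $[L_c/2,L_c]$. $\square$

### 5.2 Proof of Theorem 1(c)

We return to the original variables. Fix $\gamma$ and $m>12|\gamma|$, and let $p$ vary. The frequency $\omega(m)$ is continuous in $p\in(1,5)$, because the mass is jointly continuous in $(p,\omega)$ and strictly increasing in $\omega$. By (1.1),
$$L_c\ge\ell(p):=\pi\big[\alpha(2+\alpha)(\omega-\gamma^2/4)\big]^{-1/2},$$
and $\ell$ is continuous.

At $p=3$ we have $m=4\sqrt\omega(1-\tau)$, so $m>12|\gamma|$ means $\tau<1/7$. Consequently
$$m\,\ell(3)=\frac{4\pi}{\sqrt3}\sqrt{\frac{1-\tau}{1+\tau}}>2\pi .$$
Choose $L$ with $2\pi/m<L<\ell(3)$. On $\Sigma_L$ let $g_\varepsilon=c_\varepsilon e^{-(x^2+y^2)/(2\varepsilon^2)}$, with $c_\varepsilon$ chosen so that the mass is $mL$. For $p=3$, the Gaussian integrals on the half-plane and $\gamma\le0$ give
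$$E(g_\varepsilon)\le\frac{mL}{2\varepsilon^2}\Big(1-\frac{mL}{2\pi}\Big)+o(1)\longrightarrow-\infty\qquad(\varepsilon\to0).$$
Fix $\varepsilon$ such that $E(g_\varepsilon)<E(\varphi_{\omega(m)})$ at $p=3$. By continuity, both this inequality and $L<\ell(p)$ persist for $p$ near $3$. For such $p<3$ we conclude that $L^*\le L<L_c$. $\square$

### 5.3 Proof of Corollary 3

Even reflection maps functions on $\Sigma_\pi$ to functions on the cylinder, doubling mass and energy. Conversely, symmetric decreasing rearrangement in the periodic variable produces a function that is even in that variable. It preserves the $L^2$ and $L^q$ norms, and it does not increase the $L^2$ norm of either partial derivative.

Hence the rearrangement of a minimizer on the cylinder restricts to an energy ground state on $\Sigma_\pi$ with $m=\mathcal M/(2\pi)$. As in (4.2), the minimizer is independent of $y$ exactly when its rearrangement is. By Theorem 1(a), this happens if and only if $\pi\le L_c$, that is, $\alpha(2+\alpha)\,\omega(m)\le1$. This condition is $\omega(m)\le\omega_p$.

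For $p=2$ we have $\omega_p=4/5$ and $\int\varphi_\omega^2=6\omega^{3/2}$, which gives the stated value. $\square$
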